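\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[top=3.5cm,left=3cm,right=3cm,bottom=3.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Self-intersection of Foliated Cycles by Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

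\begin{document}

\begin{abstract}
Kaufmann proved that, on a compact K\"ahler manifold, a diffuse foliated cycle of a transversally Lipschitz lamination has a cohomology class of square zero. We give a short proof, in which the theory of densities of currents is replaced by an ordinary convolution and an identity of exterior algebra. The K\"ahler assumption is not needed.
\end{abstract}

\maketitle

\section{Introduction}

A lamination of dimension $q$ embedded in a compact complex manifold $X$ is a compact set which, near each of its points, is a stack of disjoint $q$-dimensional holomorphic graphs, its plaques. Integrating over the plaques, and then against a holonomy invariant transverse measure, produces a positive closed current called a foliated cycle. The cycle is diffuse when no single plaque has positive measure. We refer to \cite{FS2} for background.

Distinct plaques do not meet, so a diffuse cycle ought to have no self-intersection. For real foliations this is a theorem of Hurder and Mitsumatsu \cite{HM}, see also \cite{M}. Mu\~noz and P\'erez-Marco \cite[Theorem 10.1]{MP} treated embedded real laminations that are transversally at least $\mathcal C^1$. Lipschitz laminations were studied by Forn\ae ss and Sibony in $\pr^2$ \cite{FS1,FS2} and by P\'erez-Garrand\'es in some other surfaces \cite{PG}. Kaufmann \cite[Theorem 1.1]{K} settled the Lipschitz case in all dimensions and codimensions for K\"ahler manifolds. Our aim is to give an elementary proof of his theorem, in the following form.

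\begin{theorem}\label{thm:main}
Let $\mathcal L$ be a transversally Lipschitz lamination of dimension $q$ embedded in a compact complex manifold $X$ of dimension $n$. Then every diffuse foliated cycle $T$ directed by $\mathcal L$ satisfies
$$\{T\}\smallsmile\{T\}=0\quad\text{in } H^{4n-4q}(X,\C).$$
In particular, when $X$ is K\"ahler this product is zero in $H^{2n-2q,2n-2q}(X)$.
\end{theorem}

As in \cite{K}, this rules out diffuse cycles of low codimension in projective spaces.

\begin{corollary}[Kaufmann]\label{cor:Pn}
If $q\geq n/2$, a transversally Lipschitz lamination of dimension $q$ embedded in $\pr^n$ directs no non-zero diffuse foliated cycle.
\end{corollary}

The proof in \cite{K} dilates $T\otimes T$ along the diagonal of $X\times X$ and shows that the limit is zero. To reach a cohomological conclusion it relies on the theory of densities of Dinh and Sibony \cite{DS}, namely the existence of tangent currents, their computation in charts and their relation to the cup product. That route also gives the vanishing of the Dinh--Sibony product $T\curlywedge T$, a separate statement that we do not discuss.

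Our proof uses only textbook facts, which are listed in Section \ref{sec:facts}. Let $k=2n-2q$ be the real codimension. Locally $T=\sigma\theta$, where $\sigma$ is a measure and $\theta$ is a product of $k$ Lipschitz $1$-forms. This remains true after pulling $T$ back to a tubular neighborhood of $X$ in some $\R^N$, where we can convolve. Since $\theta(x)$ is annihilated by each of its $k$ factors,
$$|\theta(x)\wedge\theta(y)|\leq C|x-y|^k .$$
So the product of the current with its convolution at scale $\eps$ has density at most $C\eps^{k-N}\sigma(B(x,\eps))$ with respect to $\sigma$. This tends to zero because $T$ is diffuse, and the theorem follows by Stokes' formula.

Several ingredients have earlier sources. Replacing the cycle by a smooth representative is the method of \cite{MP}, where the representative is built from a Thom form of the normal bundle to the leaves, and of \cite{FS1}, where one averages over automorphisms of $\pr^2$. The principle that pairs of nearby plaques contribute a bounded amount and have small total measure is present in these papers and in \cite{K}. Subtracting the value of a Lipschitz coefficient under a convolution is the device of Friedrichs' commutator lemma, see \cite[Lemma II.1]{DL}, and smoothing in a tubular neighborhood is classical. Our contribution is the observation that, with this smoothing, the inequality above gives the whole estimate. No product lamination, dilation, Thom form or count of intersection points is required.

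Section \ref{sec:prelim} fixes the definitions. Section \ref{sec:thin} isolates the property of $T$ that we use, Section \ref{sec:proof} proves Theorem \ref{thm:main}, and Section \ref{sec:app} draws two consequences.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k=2n-2q$. We write $B(x,r)$ for a Euclidean ball, $\Leb$ for Lebesgue measure and $C$ for a constant that may change from line to line.

\subsection{Laminations by complex manifolds}
Let $\Sigma\subset X$ be the compact set underlying an embedded lamination $\mathcal L$. Each point of $\Sigma$ is the center of a holomorphic chart $(z,w)\in\D^q\times\C^{n-q}$, called a \emph{flow box}, in which $\Sigma$ is the union of pairwise disjoint \emph{plaques}
$$L_a=\{w=h_a(z)\},\qquad a\in K\subset\C^{n-q}.$$
The maps $h_a:\D^q\to\C^{n-q}$ are holomorphic and uniformly bounded, and $h_a(0)=a$. As in \cite[Section 4.1]{K}, the lamination is \emph{transversally Lipschitz} if for each $\rho<1$ there is $c>0$ such that
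\begin{equation}\label{eq:lip}
c^{-1}|a-b|\leq|h_a(z)-h_b(z)|\leq c\,|a-b|\qquad\text{for } a,b\in K,\ |z|\leq\rho .
\end{equation}

\subsection{Foliated cycles}
A \emph{foliated cycle} directed by $\mathcal L$ is a closed current $T$ on $X$, supported in $\Sigma$, whose restriction to each flow box is
$$T=\int_K[L_a]\,\diff\mu(a).$$
Here $[L_a]$ is the current of integration on $L_a$ and $\mu$ is a positive measure, which is finite after shrinking the box. The current $T$ has degree $k$. It is \emph{diffuse} if the measures $\mu$ have no atoms. In that case
\begin{equation}\label{eq:diffuse}
\sup_{a\in\C^{n-q}}\mu(B(a,r))\longrightarrow0\qquad\text{as } r\to0 .
\end{equation}
Otherwise there would be balls of mass at least some $\delta>0$ and with radii tending to zero. As $K$ is bounded their centers would have a cluster point, which would be an atom.

\section{Thin currents}\label{sec:thin}

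\subsection{Standard facts}\label{sec:facts}
All manifolds are smooth and oriented. In a chart we view a current as a differential form with distribution coefficients, a function $f$ being identified with the measure $f\,\Leb$. The value of a current $S$ on a test form $\psi$ (smooth, with compact support) is written $\int S\wedge\psi$. We use the following four facts.

\begin{enumerate}
\item[(F1)] Every closed current is of the form $\alpha+\diff R$, where $\alpha$ is a smooth closed form and $R$ is a current. Its class is the de Rham class of $\alpha$, and the cup product is induced by the wedge product of smooth forms \cite[Chapter IV]{dR}.
\item[(F2)] The pull-back of forms by a submersion extends to currents by weak continuity. It commutes with $\diff$ and is compatible with composition \cite[Section 6.1]{H}.
\item[(F3)] A compact manifold $X$ embeds smoothly in some $\R^N$. It then has an open neighborhood $U\subset\R^N$ with a submersion $\pi:U\to X$ that is the identity on $X$ \cite[Chapter 6]{L}.
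\item[(F4)] (Poincar\'e duality) A smooth closed form $\gamma$ is exact if $\int\gamma\wedge\psi=0$ for every closed test form $\psi$ of complementary degree \cite[Section 5]{BT}.
\end{enumerate}

\subsection{Definition and pull-back}

\begin{definition}\label{def:thin}
A current $S$ of degree $k$ on a manifold of real dimension $m$ is \emph{thin} if every point lies in a chart in which
$$S=\sigma\theta,\qquad\theta=\theta_1\wedge\dots\wedge\theta_k,$$
where
\begin{enumerate}
\item[(i)] $\sigma$ is a finite positive measure and $\sup_x\sigma(B(x,r))=o(r^{m-k})$ as $r\to0$;
\item[(ii)] the $\theta_j$ are $1$-forms defined on $\supp\sigma$, with bounded Lipschitz coefficients.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:pullback}
A thin current has such an expression near every point of every chart. Its pull-back by a submersion is thin.
\end{lemma}

\begin{proof}
Locally, a submersion is a diffeomorphism followed by a projection. So it is enough to pull back $\sigma\theta$ by a map $F$ of one of these two types. After shrinking the domain we may assume that $F$ and $DF$ are bounded and Lipschitz, and likewise for $F^{-1}$ in the first case. Then
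$$F^*(\sigma\theta)=\tilde\sigma\,F^*\theta_1\wedge\dots\wedge F^*\theta_k,$$
where $\tilde\sigma$ is the pull-back of the distribution $\sigma$, and the $F^*\theta_j$ satisfy (ii).

If $F$ is a diffeomorphism, then $\tilde\sigma=|\det DF|^{-1}(F^{-1})_*\sigma$. It satisfies (i) because $F$ sends a ball of radius $r$ into a ball of radius $Cr$. If $F$ is the projection $\R^m\times\R^\ell\to\R^m$, then $\tilde\sigma=\sigma\otimes\Leb$. It gives a ball of radius $r$ a mass at most $(2r)^\ell\sup_x\sigma(B(x,r))=o(r^{m+\ell-k})$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Local result}
We first translate the hypotheses of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:thin}
A diffuse foliated cycle $T$ directed by a transversally Lipschitz lamination is thin.
\end{lemma}

\begin{proof}
Since $T=0$ outside $\Sigma$, we may work in a flow box, over $Z=\{|z|<1/2\}$. By \eqref{eq:lip} and Cauchy's inequalities for $h_a-h_b$ and $h_b$, both $h_a(z)$ and $Dh_a(z)$ are bounded Lipschitz functions of $(z,a)\in Z\times K$. The parametrization $\Phi(z,a)=(z,h_a(z))$ of $\Sigma$ has a Lipschitz inverse, because
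$$c^{-1}|a-b|\leq|h_a(z)-h_b(z)|\leq|h_a(z)-h_b(z')|+C|z-z'| .$$

Let $g_{a,1},\dots,g_{a,k}$ be the real coordinates of $w-h_a(z)\in\C^{n-q}=\R^k$, in the standard order. Define
$$\sigma=\Phi_*(\Leb\otimes\mu),\qquad\theta_j(x)=\diff g_{a,j}(x)\quad\text{for } x\in L_a .$$
The biholomorphism $(z,w)\mapsto(z,w-h_a(z))$ has Jacobian $1$ and sends $L_a$ to $\{w=0\}$. Hence
$$[L_a]=\Phi_*(\Leb\otimes\delta_a)\;\diff g_{a,1}\wedge\dots\wedge\diff g_{a,k},$$
and integration in $a$ gives $T=\sigma\,\theta_1\wedge\dots\wedge\theta_k$.

The coefficients of $\theta_j(x)$ are real affine functions of $Dh_a(z)$, where $(z,a)=\Phi^{-1}(x)$. They are therefore bounded and Lipschitz on $\Sigma$, which is (ii). The preimage under $\Phi$ of a ball of radius $r$ lies in a product of two balls of radius $Cr$. So \eqref{eq:diffuse} gives
$$\sup_x\sigma(B(x,r))\leq Cr^{2q}\sup_a\mu(B(a,Cr))=o(r^{2q}).$$
Since $2q=2n-k$, this is (i).
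\end{proof}

Fix a smooth function $\chi\geq0$ of integral $1$ with compact support in the unit ball of $\R^N$, and put $\chi_\eps(x)=\eps^{-N}\chi(x/\eps)$. For a current $S$ on an open set $U\subset\R^N$, let $S_\eps=S*\chi_\eps$ be the convolution, taken coefficient by coefficient. For small $\eps$ it is a smooth form near any given compact subset of $U$, and $\diff(S_\eps)=(\diff S)_\eps$. The next statement is the heart of the proof.

\begin{proposition}\label{prop:local}
Let $S$ be a thin current of degree $k$ on an open set $U\subset\R^N$. For every test form $\psi$ of degree $N-2k$ on $U$,
$$\lim_{\eps\to0}\int S\wedge S_\eps\wedge\psi=0 .$$
\end{proposition}

\begin{proof}
By Lemma \ref{lem:pullback} and a partition of unity, we may assume that $S=\sigma\theta$ near $\supp\psi$, as in Definition \ref{def:thin} and in the standard coordinates of $\R^N$. Let $x,y\in\supp\sigma$. As $\theta(x)\wedge\theta_j(x)=0$ for every $j$,
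$$\theta(x)\wedge\theta(y)=\theta(x)\wedge\big(\theta_1(y)-\theta_1(x)\big)\wedge\dots\wedge\big(\theta_k(y)-\theta_k(x)\big).$$
By (ii), this has norm at most $C|x-y|^k$. Thus, for $x\in\supp\sigma\cap\supp\psi$ and small $\eps$,
\begin{equation}\label{eq:key}
|\theta(x)\wedge S_\eps(x)|=\Big|\int\chi_\eps(x-y)\,\theta(x)\wedge\theta(y)\,\diff\sigma(y)\Big|\leq C\eps^{k-N}\sigma(B(x,\eps)).
\end{equation}
By (i), the right-hand side tends to zero uniformly in $x$. Integrating against the finite measure $|\psi|\,\sigma$ gives the result.
\end{proof}

\subsection{Global result}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $2k\leq 2n$, since otherwise $H^{2k}(X,\C)=0$. Write $T=\alpha+\diff R$ as in (F1) and take $\pi:U\to X$ as in (F3). Put $\beta=\pi^*\alpha$ and
$$S=\pi^*T=\beta+\diff(\pi^*R).$$
By Lemmas \ref{lem:thin} and \ref{lem:pullback}, $S$ is a thin current on $U\subset\R^N$.

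Let $\psi$ be a closed test form of degree $N-2k$ on $U$, and let $\eps$ be small. Then $S_\eps\wedge\psi$ and $\beta\wedge\psi$ are closed test forms. The current $S-\beta$ is exact, and $S_\eps-\beta_\eps=\diff\big((\pi^*R)_\eps\big)$ near $\supp\psi$. Two applications of Stokes' formula give
$$\int S\wedge S_\eps\wedge\psi=\int\beta\wedge S_\eps\wedge\psi=\int\beta\wedge\beta_\eps\wedge\psi .$$
As $\eps\to0$, the left-hand side tends to $0$ by Proposition \ref{prop:local}, and the right-hand side tends to $\int\beta\wedge\beta\wedge\psi$ because $\beta$ is smooth. By (F4), the form $\beta\wedge\beta$ is exact on $U$. Its restriction to $X$ is $\alpha\wedge\alpha$, which is therefore exact. This means that $\{T\}\smallsmile\{T\}=0$ in $H^{2k}(X,\C)$.

If $X$ is K\"ahler, the Hodge decomposition identifies $H^{k,k}(X)$ with a subspace of $H^{2k}(X,\C)$, compatibly with products. This gives the last assertion.
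\end{proof}

\begin{remark}
The complex structure was used only in Lemma \ref{lem:thin}. The argument shows that on any compact oriented manifold the class of a closed thin current has square zero.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Foliated cycles on projective spaces}
The following deduction is the one made in \cite{K}.

\begin{proof}[Proof of Corollary \ref{cor:Pn}]
Let $\omega$ be the Fubini--Study form, normalized by $\int\omega^n=1$. A non-zero foliated cycle $T$ has class $\lambda\{\omega\}^{n-q}$, with $\lambda=\int T\wedge\omega^q>0$. The square of this class is non-zero because $2n-2q\leq n$. By Theorem \ref{thm:main}, $T$ is not diffuse.
\end{proof}

\subsection{Intersection of two foliated cycles}
The estimate \eqref{eq:key} is pointwise, so only one of the two factors has to be diffuse. For real foliations, products of two cycles are studied in \cite{HM}.

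\begin{proposition}
Let $X$, $\mathcal L$ and $T$ be as in Theorem \ref{thm:main}, and let $T'$ be any foliated cycle directed by $\mathcal L$. Then $\{T'\}\smallsmile\{T\}=0$.
\end{proposition}

\begin{proof}
In Lemma \ref{lem:thin} the forms $\theta_j$ depend only on $\mathcal L$, and diffuseness serves only to bound the mass of small balls. So, locally on $U$, we have $S=\pi^*T=\sigma\theta$ and $S'=\pi^*T'=\sigma'\theta$ with the same forms $\theta_j$, which are Lipschitz on $\pi^{-1}(\Sigma)$. Here $\sigma$ satisfies (i) and $\sigma'$ is finite. The estimate \eqref{eq:key} holds for all $x\in\pi^{-1}(\Sigma)\cap\supp\psi$. Integrating it against $|\psi|\,\sigma'$ gives $\int S'\wedge S_\eps\wedge\psi\to0$.

Let $\alpha'$ be a smooth form representing $\{T'\}$. For closed $\psi$, Stokes' formula identifies this limit with $\int\pi^*(\alpha'\wedge\alpha)\wedge\psi$, as in Section \ref{sec:global}. By (F4) and restriction to $X$, the form $\alpha'\wedge\alpha$ is exact.
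\end{proof}

\end{document}
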